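\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}

\title{Discrete metric spaces: short proofs of the structure theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\geq 3$ be fixed. Mubayi and Terry determined the approximate structure of a typical metric on $n$ points with distances in $\{1,\ldots,r\}$, and showed that for even $r$ such a metric has no distance below $r/2$. We give short, self-contained proofs of both theorems at full strength. The proofs are elementary counting arguments and use no regularity lemma, removal lemma, container theorem or entropy. For even $r$ they also show that the proportion of metrics with a distance below $r/2$ is
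$$
\left(1-\frac{8}{(r+2)^2}\right)^{n+o(n)}.
$$
\end{abstract}

\section{Introduction}

For an integer $r\geq 3$, let $M_r(n)$ denote the set of metrics on $[n]=\{1,\ldots,n\}$ whose nonzero distances belong to $[r]$. Our aim is to give simple proofs of the theorems of Mubayi and Terry \cite{MT} on the typical member of $M_r(n)$, where $r$ is fixed and $n\to\infty$.

\subsection{Background}

Erd\H{o}s, Kleitman and Rothschild \cite{EKR} proved that almost all triangle-free graphs are bipartite. Mubayi and Terry found the analogue for metrics. They identified an explicit family $C_r(n)\subseteq M_r(n)$ and proved that almost every metric is close to $C_r(n)$. For even $r$ they proved that almost every metric belongs to $C_r(n)$. Their argument combines the multicolor regularity and embedding lemmas with a stability theorem for reduced graphs. The stability theorem in turn rests on a weighted Tur\'an-type inequality and two inductions on $r$.

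Balogh and Wagner \cite{BW} used hypergraph containers to estimate $|M_r(n)|$, allowing $r$ to grow with $n$. Terry \cite{Terry} rederived structure and enumeration results for $M_r(n)$ from a general theory of hereditary properties, also based on containers. Both papers use combinatorial lemmas from \cite{MT}. Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} studied real-valued metrics by entropy methods, and gave several further ways of bounding the volume of the metric polytope.

One of those volume bounds is the closest precedent for our approach. A complete bipartite graph of small distances restricts the distances to every other point, and in the absence of such a graph the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} applies. This idea from \cite{KMPS} underlies Lemmas \ref{ranges} and \ref{cover} and Case 1 of Lemma \ref{unavoidable}. We borrow three other things.
\begin{itemize}
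\item Covering a family by \emph{templates} is standard in the container method \cite{FOU,Terry}.
\item Lemma \ref{pivot} is the pivoting argument of Ailon, Charikar and Newman \cite{ACN}, with the pivot chosen by averaging as in \cite{vZW}. It is known with better constants \cite{AT,Veldt}.
\item Case 3 of Lemma \ref{unavoidable} and the recursion that follows it come from \cite[Lemma 6.2]{MT}. Such recursions go back to Kleitman and Rothschild \cite{KR}.
\end{itemize}

The simplification has two sources. First, we cover $M_r(n)$ by templates made of \emph{intervals} of the right average size. If a template contains many metrics, then nearly all of its intervals have the same size, and their left endpoints, suitably shifted, nearly form a pseudometric with values in $\{0,1\}$. This gives the approximate structure for both parities of $r$. Second, for even $r$, every metric outside $C_r(n)$ contains one of three bounded configurations, each of which is easily seen to be rare. So the exact theorem needs neither stability nor the approximate theorem.

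\subsection{Results}

Throughout, put
$$
m=\left\lceil\frac{r+1}{2}\right\rceil\qquad\text{and}\qquad N=\binom n2 .
$$
Thus $r=2m-2$ if $r$ is even, and $r=2m-1$ if $r$ is odd. We regard a metric as a function on the pairs of $[n]$, and write $[a,b]$ for the interval $\{a,a+1,\ldots,b\}$.

\begin{definition}[\cite{MT}]
For even $r$, the family $C_r(n)$ consists of all functions $d:\binom{[n]}2\to[m-1,r]$. For odd $r$, it consists of all functions $d:\binom{[n]}2\to[r]$ for which $[n]$ has a partition with
$$
d(xy)\in\begin{cases}
[m-1,r-1]&\text{if $x$ and $y$ lie in the same part,}\\
[m,r]&\text{otherwise.}
\end{cases}
$$
\end{definition}

Three numbers in $[m-1,r]$ can violate the triangle inequality only if $r$ is odd and they are $m-1,m-1,r$. Hence $C_r(n)\subseteq M_r(n)$. Also $|C_r(n)|\geq m^N$, with equality for even $r$.

The first theorem concerns even $r$. Its last assertion is \cite[Theorem 1.2]{MT}.

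\begin{theorem}\label{even}
If $r\geq4$ is even, then
$$
|M_r(n)\setminus C_r(n)|=\left(1-\frac{2}{m^2}\right)^{n+o(n)}|C_r(n)|.
$$
In particular, for some $\beta>0$ and all large $n$ we have $|C_r(n)|\geq(1-2^{-\beta n})|M_r(n)|$.
\end{theorem}

\begin{corollary}[\cite{MT}]\label{evencor}
If $r\geq 4$ is even, then $|M_r(n)|=m^{N+o(1)}$. Moreover, for every first-order sentence in the language with one binary relation for each distance, the proportion of members of $M_r(n)$ satisfying it tends to $0$ or to $1$.
\end{corollary}

For $d\in M_r(n)$, let $\dist(d)$ be the least number of pairs on which $d$ must be changed to obtain a member of $C_r(n)$. Put
$$
C_r^\delta(n)=\{d\in M_r(n):\dist(d)\leq\delta n^2\}.
$$
The second theorem holds for every $r$. Its last assertion is the main result of Mubayi and Terry, \cite[Theorem 1.5]{MT}.

\begin{theorem}\label{main}
For every $r\geq3$ there is $\gamma>0$ with the following property. If $\epsilon>0$ and $n$ is large in terms of $r$ and $\epsilon$, then for all $k\geq0$,
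\begin{equation}\label{tail}
|\{d\in M_r(n):\dist(d)\geq k\}|\leq 2^{\epsilon n^2-\gamma k}\,m^N.
\end{equation}
In particular, given $\delta>0$ and putting $\beta=\gamma\delta/2$, we have for all large $n$
$$
\frac{|M_r(n)\setminus C_r^\delta(n)|}{|M_r(n)|}\leq\frac{|M_r(n)\setminus C_r^\delta(n)|}{m^N}\leq 2^{-\beta n^2}.
$$
\end{theorem}

\begin{corollary}[\cite{MT}]\label{allcor}
For every $r\geq3$ we have $|M_r(n)|=m^{N+o(n^2)}$.
\end{corollary}

\subsection{Notation and outline}

We write $xy$ for the pair $\{x,y\}$. A \emph{triangle} is any set of three points. An \emph{interval} is a nonempty set of consecutive elements of $[r]$, so there are at most $r^2$ intervals. Copies of the complete bipartite graph $K_{t,t}$ need not be induced. Asymptotic notation refers to $n\to\infty$ with $r$ and $t$ fixed. Numbered references to \cite{MT} follow its arXiv version.

Section \ref{consequences} derives the corollaries from the theorems. Section \ref{stability} proves a stability theorem for templates, and Section \ref{proofmain} uses it to prove Theorem \ref{main}. Section \ref{proofeven} proves Theorem \ref{even}, and depends only on Lemmas \ref{kst} and \ref{ranges}. Section \ref{remarks} discusses the error term for odd $r$.

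\section{Asymptotic enumeration and the $0$-$1$ law}\label{consequences}

Here we take Theorems \ref{even} and \ref{main} for granted. Nothing in this section is used later.

\begin{proof}[Proof of Corollary \ref{evencor}]
Theorem \ref{even} gives $|M_r(n)|=(1+o(1))m^N$, and reduces the $0$-$1$ law to the same statement for $C_r(n)$. There, as noted in \cite{MT}, Fagin's argument \cite{Fagin} applies. The distances in a random member of $C_r(n)$ are independent and uniform in $[m-1,r]$. The $k$th extension axiom says that for any $k$ distinct points, every vector in $[m-1,r]^k$ is the vector of distances from them to some further point. It fails with probability at most $n^km^k(1-m^{-k})^{n-k}=o(1)$. By back-and-forth, these axioms and the axioms for complete graphs edge-colored by $[m-1,r]$ have a unique countable model, so they form a complete theory. By compactness, each sentence or its negation follows from finitely many of them.
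\end{proof}

\begin{proof}[Proof of Corollary \ref{allcor}]
We have $|M_r(n)|\geq|C_r(n)|\geq m^N$. For the upper bound, take $k=0$ in (\ref{tail}).
\end{proof}

\section{Stability Theorem}\label{stability}

In this section we show that if a template contains nearly $m^N$ metrics, then all of them are close to $C_r(n)$. Assume $n\geq3$.

\subsection{Templates}

\begin{definition}
A \emph{template} $R$ assigns an interval $R(e)$ to each pair $e\in\binom{[n]}2$, subject to
\begin{equation}\label{average}
\sum_e|R(e)|\leq mN.
\end{equation}
Let $M(R)$ be the set of $d\in M_r(n)$ with $d(e)\in R(e)$ for every $e$.
\end{definition}

Call a triangle \emph{violating} for $R$ if some choice of one value from each of its three intervals violates the triangle inequality. Fix a maximal family $\mathcal T$ of violating triangles, no two of which share a pair. Let $B_0$ be the set of pairs $e$ with $|R(e)|\neq m$, and let $B(R)$ consist of $B_0$ together with all pairs of the triangles in $\mathcal T$. By maximality, every violating triangle contains a pair of $B(R)$.

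\subsection{Two Lemmas}

The first lemma says that each pair of $B(R)$ costs a constant factor.

\begin{lemma}\label{cost}
There is $c=c(r)>0$ such that $|M(R)|\leq\exp(-c|B(R)|)\,m^N$ for every template $R$.
\end{lemma}

\begin{proof}
Since $x<\exp(x-1)$ for $x\neq1$, we can choose $c>0$ such that $j/m\leq\exp(j/m-1-c)$ for all $j\in[r]\setminus\{m\}$, and also $1-r^{-3}\leq\exp(-3c)$. By (\ref{average}),
$$
\prod_e\frac{|R(e)|}{m}\leq\exp\left(\sum_e\Big(\frac{|R(e)|}{m}-1\Big)-c|B_0|\right)\leq\exp(-c|B_0|).
$$
Now choose the values $d(e)\in R(e)$ uniformly and independently. Each triangle of $\mathcal T$ violates the triangle inequality with probability at least $r^{-3}$, and these events are independent. So $d$ is a metric with probability at most $\exp(-3c|\mathcal T|)$. Multiply the two bounds and use $|B(R)|\leq|B_0|+3|\mathcal T|$.
\end{proof}

The second lemma supplies the partition for odd $r$. A triple of vertices of a graph is \emph{open} if it spans exactly two edges. Given a partition of the vertices, a pair is \emph{misplaced} if it is a non-edge inside a part or an edge between two parts.

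\begin{lemma}\label{pivot}
Let $H$ be a graph on a finite set $V$, and suppose that $B\subseteq\binom V2$ contains a pair from every open triple. Then some partition of $V$ has at most $3|B|$ misplaced pairs.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the empty case being trivial. For $v\in V$, let $W_v$ consist of $v$ and its neighbors. Let $p(v)$ be the number of open triples containing $v$, and $b(v)$ the number of pairs of $B$ meeting $W_v$. Every open triple can be written as $\{v,x,y\}$ with $xy\in B$. Then $v$ is adjacent to $x$ or $y$, so $xy$ is counted by $b(v)$. Hence $\sum_vp(v)\leq3\sum_vb(v)$, and some $v$ has $p(v)\leq3b(v)$.

Take $W_v$ as one part. A misplaced pair meeting $W_v$ is a non-edge inside $W_v$ or an edge leaving $W_v$. In both cases it forms an open triple with $v$, so there are at most $3b(v)$ such pairs. By induction, $V\setminus W_v$ has a partition with at most $3(|B|-b(v))$ misplaced pairs.
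\end{proof}

\subsection{Proof of stability}

\begin{theorem}\label{stab}
There is $\gamma=\gamma(r)>0$ such that $|M(R)|\leq2^{-\gamma\dist(d)}\,m^N$ for every template $R$ and every $d\in M(R)$.
\end{theorem}

\begin{proof}
Write $B=B(R)$. By Lemma \ref{cost} it is enough to prove $\dist(d)\leq6|B|$, for then $\gamma=c/6$ will do. Put $\rho(e)=\min R(e)-(m-1)$. For $e\notin B$ the interval $R(e)$ has $m$ elements, so
\begin{equation}\label{shift}
R(e)=[m-1+\rho(e),\,2m-2+\rho(e)]\qquad\text{and}\qquad\rho(e)\leq r-(2m-2).
\end{equation}
Suppose that the three pairs $e,f,g$ of a triangle lie outside $B$. The triangle is not violating, so $\max R(e)\leq\min R(f)+\min R(g)$. By (\ref{shift}), this says that
\begin{equation}\label{rho}
\rho(e)\leq\rho(f)+\rho(g).
\end{equation}
Adding the same inequality with $e$ and $f$ exchanged gives $\rho(g)\geq0$. By symmetry, $\rho$ is nonnegative on all three pairs.

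Let $B'=B\cup\{e:\rho(e)<0\}$. We have just shown that every triangle containing a pair of $B'$ contains a pair of $B$. Counting these triangles gives $|B'|(n-2)/3\leq|B|(n-2)$, so $|B'|\leq3|B|$.

If $r$ is even, then (\ref{shift}) gives $\rho(e)=0$ and $R(e)=[m-1,r]$ for all $e\notin B'$. Hence $\dist(d)\leq3|B|$.

If $r$ is odd, then $\rho(e)\in\{0,1\}$ for all $e\notin B'$. Let $H$ be the graph on $[n]$ whose edges are the pairs with $\rho(e)=0$. By (\ref{rho}) and nonnegativity, every open triple of $H$ contains a pair of $B$. Take the partition given by Lemma \ref{pivot}, and consider a pair $e\notin B'$ that is not misplaced. If $e$ lies inside a part, then $\rho(e)=0$ and $d(e)\in[m-1,r-1]$. Otherwise $\rho(e)=1$ and $d(e)\in[m,r]$. At most $6|B|$ pairs remain. Changing their values to $m$, which lies in both intervals, produces a member of $C_r(n)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

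It remains to cover $M_r(n)$ by few templates. We need two facts about complete bipartite graphs.

\begin{lemma}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]\label{kst}
For fixed $t\geq2$, a graph on at most $n$ vertices with no $K_{t,t}$ has $O(n^{2-1/t})$ edges.
\end{lemma}

\begin{proof}
We may assume that there are exactly $n$ vertices. Every $t$-set has fewer than $t$ common neighbors, so $\sum_v\binom{\deg v}{t}\leq t\binom nt$. Thus $\sum_v\max\{\deg v-t,0\}^t\leq tn^t$, and by convexity the average degree is at most $t+t^{1/t}n^{1-1/t}$.
\end{proof}

Given $d\in M_r(n)$, a nonempty set $X\subseteq[n]$ and a point $z\notin X$, let $I(z,X)$ be the smallest interval containing $d(xz)$ for all $x\in X$.

\begin{lemma}\label{ranges}
Let $X$ and $Y$ be disjoint nonempty sets with $d(xy)\leq s$ for all $x\in X$ and $y\in Y$. Then $|I(z,X)|+|I(z,Y)|\leq2(s+1)$ for every $z\notin X\cup Y$.
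\end{lemma}

\begin{proof}
The triangle inequality gives
$$
\max I(z,X)-\min I(z,Y)\leq s\qquad\text{and}\qquad\max I(z,Y)-\min I(z,X)\leq s.
$$
Add these two inequalities.
\end{proof}

\begin{lemma}\label{cover}
For every $\epsilon>0$ and all large $n$, there is a family of at most $2^{\epsilon n^2}$ templates $R$ such that the sets $M(R)$ cover $M_r(n)$.
\end{lemma}

\begin{proof}
Fix $t\geq2$ with $r^{2/t}<2^\epsilon$. Given $d\in M_r(n)$, let $G$ be the graph of pairs at distance at most $m-1$. Choose a maximal family of vertex-disjoint copies of $K_{t,t}$ in $G$. Let the $i$th copy have sides $X_i,Y_i$ and vertex set $T_i$, for $1\leq i\leq q$, and let $Z$ be the set of uncovered points. Then $q\leq n/(2t)$, and $G[Z]$ contains no $K_{t,t}$. Define $R$ as follows.
\begin{enumerate}
\item[(a)] For each $i$ and each $z\notin T_1\cup\cdots\cup T_i$, put $R(xz)=I(z,X_i)$ for all $x\in X_i$, and $R(yz)=I(z,Y_i)$ for all $y\in Y_i$.
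\item[(b)] If $e$ lies inside some $T_i$ or is an edge of $G[Z]$, put $R(e)=\{d(e)\}$.
\item[(c)] If $e$ is a non-edge of $G[Z]$, put $R(e)=[m,r]$.
\end{enumerate}
Every pair $e$ is treated exactly once, and $d(e)\in R(e)$. For fixed $i$ and $z$, the $2t$ pairs in (a) receive intervals of average size at most $m$, by Lemma \ref{ranges} with $s=m-1$. The intervals in (b) and (c) have size at most $m$. So $R$ is a template and $d\in M(R)$.

We count the templates that arise in this way. There are at most $(n+1)^n$ choices for the sequence $X_1,Y_1,\ldots,X_q,Y_q$. Rule (a) is specified by at most $2qn\leq n^2/t$ intervals, giving at most $r^{2n^2/t}$ choices. By Lemma \ref{kst}, rule (b) concerns at most $tn+O(n^{2-1/t})$ pairs. These pairs and their values can be listed in $(rn^2)^{O(n^{2-1/t})}=2^{o(n^2)}$ ways. Rule (c) involves no further choice. The total is at most $r^{2n^2/t}\,2^{o(n^2)}$, which is less than $2^{\epsilon n^2}$ for large $n$.
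\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma$ from Theorem \ref{stab} and the templates from Lemma \ref{cover}. If $M(R)$ contains a metric $d$ with $\dist(d)\geq k$, then $|M(R)|\leq2^{-\gamma k}m^N$. Summing over these $R$ gives (\ref{tail}). For the last assertion, take $k=\delta n^2$ and $\epsilon=\gamma\delta/2$, and recall that $|M_r(n)|\geq m^N$.
\end{proof}

\section{Proof of Theorem \ref{even}}\label{proofeven}

In this section $r=2m-2$ and $m\geq3$. Call a pair \emph{short} if its distance is at most $m-2$, so that $C_r(n)$ is the set of metrics with no short pair. We show that every other metric has a bounded set of points whose distances to the rest can be chosen in few ways. Deleting that set gives a recursion.

Put $\lambda=1-2/m^2$. Since $(m-1)/m<\lambda$, we can fix $t\geq2$ so large that
\begin{equation}\label{t}
r^4(m-1)^{2t}\leq\lambda m^{2t}\qquad\text{and}\qquad(m-1)^{t+1}+(m-1)m^t\leq\lambda m^{t+1}.
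\end{equation}
Let $D=n^{1-1/(3t)}$. Given $d\in M_r(n)$ and $T\subseteq[n]$, the \emph{profile} of a point $z\notin T$ is the vector $(d(xz))_{x\in T}$. Call $T$ \emph{cheap} if, after discarding at most $tD$ of the points outside $T$, the remaining ones have at most $\lambda m^{|T|}$ different profiles.

\begin{lemma}\label{unavoidable}
For large $n$, every $d\in M_r(n)\setminus C_r(n)$ has a cheap set $T$ with $2\leq|T|\leq2t$.
\end{lemma}

\begin{proof}
Let $G$ be the graph of short pairs. Call a point \emph{heavy} if its degree in $G$ exceeds $D$.

\medskip
\noindent\underline{Case 1}: $G$ contains a $K_{t,t}$, with sides $X$ and $Y$. Take $T=X\cup Y$ and discard nothing. By Lemma \ref{ranges} with $s=m-2$, every profile lies in $I^X\times J^Y$ for some intervals $I,J$ with $|I|+|J|\leq2(m-1)$. Since $|I||J|\leq(m-1)^2$, there are at most $r^4(m-1)^{2t}$ profiles. So $T$ is cheap by (\ref{t}).

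\medskip
\noindent\underline{Case 2}: $G$ contains no $K_{t,t}$, and some point $x$ is heavy. By Lemma \ref{kst}, the number of heavy points is $O(n^{2-1/t}/D)=o(D)$. So $x$ has $t$ neighbors $y_1,\ldots,y_t$ that are not heavy. Take $T=\{x,y_1,\ldots,y_t\}$, and discard the at most $tD$ points outside $T$ that are adjacent to some $y_i$. Let $z$ be a remaining point, so that $d(y_iz)\in[m-1,r]$ for all $i$.
\begin{itemize}
\item If $d(xz)\in[1,m-1]$, then $d(y_iz)\leq(m-2)+(m-1)=r-1$ for all $i$. This allows at most $(m-1)^{t+1}$ profiles.
\item If $d(xz)\in[m,r]$, an interval of size $m-1$, then there are at most $(m-1)m^t$ possible profiles.
\end{itemize}
Again $T$ is cheap by (\ref{t}).

\medskip
\noindent\underline{Case 3}: no point is heavy. Take a short pair $T=\{x,y\}$, and discard the at most $2D$ other points adjacent to $x$ or $y$. Every remaining profile lies in $[m-1,r]^2$, and its two entries differ by at most $m-2$. This excludes $(m-1,r)$ and $(r,m-1)$, leaving at most $m^2-2=\lambda m^2$ profiles.
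\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $a_n=|M_r(n)|/m^{\binom n2}$. For $2\leq k\leq2t$, a metric with a cheap set of size $k$ is determined by the following data.
\begin{itemize}
\item The set $T$, the distances inside $T$, and the set of profiles of the undiscarded points. There are $O(n^k)$ choices.
\item The discarded points and their profiles. There are at most $(1+nr^k)^{tD}=2^{o(n)}$ choices.
\item The profile of each undiscarded point. There are at most $(\lambda m^k)^{n-k}$ choices.
\item The metric on $[n]\setminus T$. There are $a_{n-k}\,m^{\binom{n-k}2}$ choices.
\end{itemize}
We have $k(n-k)+\binom{n-k}2\leq N$. Summing over $k$ and using Lemma \ref{unavoidable}, we obtain
\begin{equation}\label{recursion}
\frac{|M_r(n)\setminus C_r(n)|}{|C_r(n)|}=a_n-1\leq\lambda^{n+o(n)}\max_{j<n}a_j.
\end{equation}
For large $n$ this gives $a_n\leq1+\frac12\max_{j<n}a_j$, so the sequence $(a_n)$ is bounded. Then (\ref{recursion}) gives $a_n-1\leq\lambda^{n+o(n)}$, which is the upper bound. As $|C_r(n)|\leq|M_r(n)|$, the last assertion of the theorem follows for any $0<\beta<\log_2(1/\lambda)$.

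For the lower bound, give one fixed pair $xy$ the distance $m-2$. Give all other pairs distances in $[m-1,r]$, subject only to $|d(xz)-d(yz)|\leq m-2$ for all $z\notin\{x,y\}$. Every such function is a metric outside $C_r(n)$, and there are $(m^2-2)^{n-2}m^{\binom{n-2}2}=\lambda^{n-2}m^{N-1}$ of them.
\end{proof}

\section{Concluding remarks}\label{remarks}

\noindent$\bullet$ For odd $r$, it is conjectured in \cite[Section 7]{MT} that $|M_r(n)|=m^{N+\Theta(n\log n)}$. The lower bound there places the distance $m-1$ on a matching. Using a union of several matchings disproves the conjecture, since it gives
\begin{equation}\label{odd}
|M_r(n)|\geq m^{N+(1/8-o(1))\,n(\log_mn)^2}.
\end{equation}
To see this, let $h=\lfloor n/2\rfloor$ and $k=\lfloor\frac12\log_mn\rfloor$. Consider the graphs $G$ that are unions of $k$ perfect matchings between two fixed disjoint $h$-sets. Each has maximum degree at most $k$, so it arises from at most $k^{hk}$ of the $(h!)^k$ sequences of matchings. Hence there are at least $(h!/k^h)^k=n^{(1/2-o(1))kn}$ such graphs.

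Given $G$, assign $m-1$ to its edges, $m$ to the non-edges whose ends have a common neighbor, and arbitrary values in $[m,r]$ to all other pairs. No triangle receives $m-1,m-1,r$, so the result is a metric, and it determines $G$. At most $nk^2/2$ values were prescribed. Therefore $|M_r(n)|\geq n^{(1/2-o(1))kn}\,m^{N-nk^2/2}$, which is (\ref{odd}). We do not know whether $n(\log n)^2$ is the true order of the error term.

\bigskip
\noindent$\bullet$ Since $|C_r(n)|\leq n^nm^N$, inequality (\ref{odd}) shows that $|C_r(n)|/|M_r(n)|\to0$ for odd $r$. This confirms an expectation stated in \cite[Section 7]{MT}.

\end{document}
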